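\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\title{Self-Calibration and a Phase Transition in Dependence for Large Scale $t$-tests with False Discovery Proportion Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $m$ Student's $t$ tests are based on $n$ non-Gaussian observations, the Benjamini--Hochberg method with normal $p$-values can fail once $\log m$ reaches $n^{1/3}$. A regularized bootstrap extends the range to $o(n^{1/2})$, given six moments and weak dependence. We show that for sparse signals the null distribution need not be approximated at all. Two rules, which use only the ordered $t$ statistics, control the false discovery proportion (FDP) in probability for $\log m=o(n)$. The only moment assumption is uniform integrability of the squared standardized observations. For independent tests, the FDP converges to the nominal level and the rules match an oracle that knows the realized FDP of every threshold. The range $o(n)$ cannot be enlarged for any rule that thresholds the $t$ statistics. FDP control persists when a fraction $r<1$ of each variance comes from an arbitrary unknown common component. With at most $m^{\eta}$ signals of arbitrary strengths, a sharp phase transition then occurs. If $\eta<(1-r)^2$, one of our rules still matches the oracle. If $\eta>(1-r)^2$, no procedure that controls the FDP can do so, even for Gaussian data with known covariance.
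\end{abstract}

\section{Introduction}

Let $(X_{k1},\ldots,X_{km})$, $1\le k\le n$, be independent copies of a vector $(X_1,\ldots,X_m)$ with means $\mu_i$ and variances $\sigma_i^2\in(0,\infty)$. Screening studies lead to the testing problem
\[
H_{0i}:\ \mu_i=0\quad\mbox{versus}\quad H_{1i}:\ \mu_i\ne0,\qquad 1\le i\le m .
\]
The hypotheses are usually ranked by Student's statistics $T_i=\sqrt n\,\bar X_i/\hat s_i$, where $\bar X_i$ and $\hat s_i^2$ are the sample mean and variance. Equivalently, they are ranked by the nominal $p$-values $p_i=2\bar\Phi(|T_i|)$, where $\bar\Phi$ is the standard normal tail. Put
\[
R(p)=\#\{i:p_i\le p\},\qquad V(p)=\#\{i:p_i\le p,\ \mu_i=0\}.
\]
The false discovery proportion at threshold $p$ is $\FDP(p)=V(p)/(R(p)\vee1)$. Its expectation at the chosen threshold is the false discovery rate (FDR). The method of Benjamini and Hochberg (1995), B-H for short, replaces the unknown $V(p)$ by $mp$ and takes the longest list for which $mp\le\alpha R(p)$.

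This replacement meets two obstacles. The first is non-normality. Fan, Hall and Yao (2007) found that normal calibration is accurate for $\log m=o(n^{1/3})$, and bootstrap calibration of bounded data for $\log m=o(n^{1/2})$. Liu and Shao (2014) proved that, for skewed data, the FDR of the B-H method has a phase transition at $\log m\asymp n^{1/3}$ and can then tend to one. Their regularized bootstrap reaches $\log m=o(n^{1/2})$ under six moments, when there are at most $m^\eta$ signals with $\eta<1$. The sample-splitting method of Zou, Ren, Guo and Li (2020) is justified for asymmetric data with four moments and $\log m=o(n^{1/3})$.

The second obstacle is dependence. Even with exact $p$-values, $V(p)$ may be far from its mean (Efron, 2007). Dobriban (2026) and Lei (2026) showed that the B-H method can violate its FDR level for correlated Gaussian statistics; see also Wei (2026). The standard remedy is to fit a factor model. Fan, Han and Gu (2012) do this for Gaussian statistics with known covariance. Fan, Ke, Sun and Zhou (2019) allow noise with four moments, and assume a few pervasive factors and $\log m=o(n^{1/2})$. Liu and Shao (2014, Section 4) asked at what strength of correlation the B-H method breaks down. We study this question for arbitrary procedures and for control of the FDP itself.

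We overcome both obstacles for sparse signals by a single device. With two moments and strong dependence, $V(p)$ is not predictable, but its local shape is constrained. We prove that $x\mapsto V(px)$ is asymptotically a mixture of powers $x^\kappa$ with $\kappa\ge1$. If the common component carries at most a fraction $r$ of each variance and there are at most $m^\eta$ signals, then the count of true discoveries is a mixture of powers with exponents at most $\sqrt\eta/(1-r)+o(1)$. When $\eta<(1-r)^2$ the two ranges of exponents are disjoint, and $V$ can be recovered from the observed function $R$ by a linear filter. No skewness, covariance or factor is estimated. We also show that the conditions $\log m=o(n)$ and $\eta<(1-r)^2$ are sharp.

Learning the null from the ensemble of statistics goes back to Efron (2004); see also Jin and Cai (2007). Rootz\'en and Zholud (2016) fit extreme value models to small $p$-values. Our first rule can be read as a local version of Storey's (2002) estimator. That finite variance governs self-normalized tails on the logarithmic scale, throughout the range $o(\sqrt n)$, is due to Shao (1997). The proofs adapt Stein's exchangeable pairs, a free energy argument familiar from spin glasses (Talagrand, 2011), and the truncated second moment method for sparse mixtures (Ingster, 1997).

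Section 2 introduces self-calibration and treats independent tests. Section 3 contains the results under dependence, including the phase transition. Section 4 contains the proofs.

\section{Main results}

\subsection{Self-calibration}

Write $Y_i=(X_i-\mu_i)/\sigma_i$, and let $m_1$ be the number of nonzero means. The distribution of the data may change with $n$, and $\alpha\in(0,1)$ is fixed. Our basic condition is the following.

\begin{itemize}
\item[{\bf (A).}] $m\to\infty$, $\log m=o(n)$, and $\sup_{n,i}\ep Y_i^2I\{|Y_i|>x\}\to0$ as $x\to\infty$.
\end{itemize}

Fix $\gamma\in(0,1)$ and a sequence $b_m\to\infty$ with $b_m\le m^\gamma$, for example $b_m=\log m$. Given an estimator $\hat V$ of $V$, define
\begin{equation}\label{rule}
\hat R=\max\{R(p):\ b_m\le R(p)\le m^\gamma,\ \hat V(p)\le\alpha R(p)\},
\end{equation}
with $\max\emptyset=0$. We reject the $\hat R$ hypotheses with the smallest $p_i$, and write $\FDP$ for the false discovery proportion of this list. The \emph{ratio rule} uses, for a constant $D\ge2$,
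\[
\hat V_1(p)=R(Dp)/D .
\]
Thus the slope $m$ in the B-H method is replaced by the observed slope $R(Dp)/(Dp)$.

Our benchmark is the oracle
\[
R^*=\max\{R(p):\ V(p)\le\alpha R(p)\}.
\]
This is the length of the longest list of top statistics whose true FDP is at most $\alpha$. We call a procedure \emph{valid} if, for every $\eps>0$,
\begin{equation}\label{valid}
\pr(\FDP>\alpha+\eps)\to0 .
\end{equation}
This implies $\limsup\mathrm{FDR}\le\alpha$. We call a rule indexed by $D$ \emph{exact} if, for every $\eps>0$,
\begin{equation}\label{exact}
\lim_{D\to\infty}\limsup_{n\to\infty}
\pr\Big(R^*\ge2b_m,\ \ |\FDP-\alpha|+|\hat R/R^*-1|>\eps\Big)=0 .
\end{equation}

\begin{theorem}\label{th-ind}
Let $X_1,\ldots,X_m$ be independent and let (A) hold.
\begin{itemize}
\item[(i).] The ratio rule is valid for every $D$ and every configuration of means.
\item[(ii).] If $m_1\le m^\eta$ for some $\eta<\gamma$, the ratio rule is exact.
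\end{itemize}
\end{theorem}

No condition is placed on the sizes of the nonzero means. If at least $3b_m$ of them satisfy $|\mu_i|/\sigma_i\ge4\sqrt{\log m/n}$, as in the signal condition of Liu and Shao (2014), then $\pr(R^*\ge2b_m)\to1$. In that case, letting $D\to\infty$ slowly enough in (ii) gives $\FDP\to\alpha$ and $\hat R/R^*\to1$ in probability, and hence $\mathrm{FDR}\to\alpha$. Compared with the regularized bootstrap, six moments are reduced to two and $o(n^{1/2})$ is extended to $o(n)$.

\subsection{Sharpness}

The next result shows that the range in (A) cannot be enlarged. It also shows that this range is out of reach if each null tail is estimated from its own sample.

\begin{proposition}\label{prop}
\begin{itemize}
\item[(i).] Let $m=\lfloor e^{c_0n}\rfloor$ with $0<c_0<\log2$, and let $0<\eta<1$. There are models with independent coordinates, $|Y_i|=1$ and $m_1=m^{\eta/2+o(1)}$, and a constant $c>0$, such that with probability tending to one $R^*\ge m_1$ and $\inf_p|\FDP(p)-\alpha|\ge c$.
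\item[(ii).] Let $\beta>2$, $t^2=o(n)$ and $t^2/n^{1-2/\beta}\to\infty$. There is a constant $K_\beta$ such that no function of $X_{11},\ldots,X_{n1}$ is ratio-consistent for $\pr(|T_1|\ge t)$ uniformly over the laws with $\mu_1=0$ and $\ep|Y_1|^\beta\le K_\beta$.
\end{itemize}
\end{proposition}

\section{FDP control under dependence}

We describe dependence by one parameter $r\in[0,1)$.

\begin{itemize}
\item[{\bf (C$_r$).}] There is an unobserved random element $F$ such that
\[
r_i:=\Var\,\ep(Y_i\mid F)\le r\quad\mbox{for all } i .
\]
Given $F$, each $X_i$ is pairwise independent of all but at most $d_m$ of the other coordinates, where $d_m=o(b_m)$.
\end{itemize}

The element $F$ is arbitrary. It may have any dimension and may affect the locations, scales and shapes of the coordinates. For example, (C$_r$) holds with $d_m=0$ for any random vector plus independent noise, provided that the noise carries at least a fraction $1-r$ of each variance. In particular it holds for every Gaussian vector whose correlation matrix has smallest eigenvalue at least $1-r$.

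The following local scaling law underlies all our positive results.

\begin{theorem}\label{th-law}
Assume (A) and (C$_r$), and fix $c\in(0,1)$. There are a constant $K$ and random measures $\nu^0_p$ on $[1,K]$ and $\nu^1_p$ on $[0,K]$ such that
\begin{equation}\label{law}
\frac{V(px)}{R(p)}=\int x^\kappa\,\nu_p^0(d\kappa)+o_{\pr}(1),\qquad
\frac{R(px)-V(px)}{R(p)}=\int x^\kappa\,\nu_p^1(d\kappa)+o_{\pr}(1).
\end{equation}
The errors are uniform over $p\in[m^{-2},m^{-c}]$ with $R(p)\ge b_m$, and over $x$ in compact subsets of $(0,\infty)$. Moreover:
\begin{itemize}
\item[(i).] If $\max_ir_i\to0$, then $\nu_p^0$ can be taken to be concentrated at $1$.
\item[(ii).] If $m_1\le m^\eta$ and $\sqrt\eta/(1-r)<\kappa_1<1$, then $\nu_p^1$ can be taken to be supported on $[0,\kappa_1]$.
\end{itemize}
\end{theorem}

The ratio rule gives weight $D^{\kappa-1}$ to the exponent $\kappa$. It is therefore conservative when strong dependence produces null exponents above one. To avoid this loss, put $q=\lceil D/\log D\rceil$ and
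\[
\hat V_2(p)=(1-1/D)^{-q}\sum_{l=0}^q(-1)^l\binom ql R(pD^{-l}).
\]
We call (\ref{rule}) with $\hat V=\hat V_2$ the \emph{difference rule}. Neither rule uses $r$.

\begin{theorem}\label{th-dep}
Assume (A) and (C$_r$).
\begin{itemize}
\item[(i).] Both rules are valid for every $D$ and every configuration of means.
\item[(ii).] Let $m_1\le m^\eta$ with $\eta<\gamma$. The difference rule is exact if $\eta<(1-r)^2$. The ratio rule is exact if $\max_ir_i\to0$.
\end{itemize}
\end{theorem}

Beyond the boundary $\eta=(1-r)^2$, validity and oracle power are incompatible.

\begin{theorem}\label{th-low}
Let $0<r<1$, $(1-r)^2<\eta<1$, $m\to\infty$ and $(\log m)^3=o(n)$. There is a sequence of Gaussian covariance matrices satisfying (C$_r$) with $d_m=0$, and a constant $c>0$, with the following property. Take any procedure that is valid when all means are zero. It may use the whole sample and the covariance matrix. Then there are mean vectors with $m_1\le m^\eta$ for which
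\[
\liminf_{n\to\infty}\pr\big(\mbox{the procedure rejects nothing and }R^*\ge m^c\big)>0 .
\]
\end{theorem}

Thus, with $m^\eta$ signals, the critical share of common variance is $r=1-\sqrt\eta$. Below this value the ordered $t$ statistics of heavy-tailed data suffice to match the oracle. Above it, Gaussian data and a known covariance do not suffice.

\medskip
\noindent{\bf Remark.} The results are asymptotic, and (A) is too weak to give rates or an explicit growth rate for $D$. The coefficients of $\hat V_2$ grow quickly with $D$, and we make no claim about its finite-sample performance. The oracle $R^*$ keeps the ranking by $|T_i|$; a different ranking, such as a factor-adjusted one, may be more powerful. Condition (C$_r$) permits far stronger correlation than the conditions of Liu and Shao (2014), but it does not contain them. The boundary case $\eta=(1-r)^2$ is not treated.

\section{Proof of Main Results}

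Put $L=\log m$ and assume, by scale invariance, that $\sigma_i=1$. A probability is called \emph{negligible} if it is $O(m^{-C})$ for every $C$. Let $F_k$ be the latent element of row $k$, so that the pairs formed by $F_k$ and row $k$ are i.i.d. Write $\pr^F$ for probability given $F_1,\ldots,F_n$.

Let $W_i=\sum_kX_{ki}/(\sum_kX_{ki}^2)^{1/2}$. Then $p_i\le p$ if and only if $|W_i|\ge t(p)$, where $t(p)=g\{n/(n-1+g^2)\}^{1/2}$ and $g=\bar\Phi^{-1}(p/2)$. Since $L=o(n)$,
\begin{equation}\label{tp}
t(p)^2=(2+o(1))\log(1/p),\qquad t(px)=t(p)-\frac{\log x+o(1)}{t(p)},
\end{equation}
uniformly in the ranges of Theorem \ref{th-law}. We may thus restrict attention to thresholds $t=y\sqrt L$ with $y\in[c_1,3]$, for some $c_1>0$.

Call column $i$ \emph{large} if $\sqrt n|\mu_i|\ge4\sqrt L$. By (A), $\hat s_i\to1$ in probability uniformly in $i$. Hence $\pr(p_i\le m^{-3})\to1$ uniformly over large columns. Let $J$ index the other columns, each entered twice, once with its sign reversed. Two-sided exceedances then become one-sided exceedances over $J$. Put
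\[
\vartheta_j=\mu_j\sqrt{n/L}\in[-4,4],\qquad s_j=1-r_j,\qquad s=1-r .
\]

Choose $\delta\to0$ so slowly that $M=\delta\sqrt{n/L}\to\infty$ and
\[
\tau:=\max_j\ep Y_j^2I\{|Y_j|>M\}=o(\delta^2).
\]
Define
\[
O_j=\{k:|Y_{kj}|>M\},\qquad Q_j=\frac1n\sum_{k\in O_j}X_{kj}^2,\qquad \pi_{kj}=\pr(k\in O_j\mid F_k),
\]
\[
a_{kj}=\ep(Y_{kj}I\{k\notin O_j\}\mid F_k),\qquad
z_j=\frac1{\sqrt{nL}}\sum_k(a_{kj}-\ep a_{kj}),\qquad u_j=\vartheta_j+z_j .
\]
We have $n|\ep a_{kj}|\le n\tau/M=o(\sqrt{nL})$, $\ep a_{kj}^2=r_j+o(1)$ and $\ep|O_j|\le\tau L/\delta^2=o(L)$. Also $n/M^2=L/\delta^2$. By the inequalities of Bernstein and Chernoff and a union bound, there is an event $\mathcal E$, determined by $F_1,\ldots,F_n$ and of probability tending to one, on which, uniformly in $j$,
\begin{equation}\label{good}
\begin{gathered}
|z_j|\le2,\qquad \sum_ka_{kj}^2=n(r_j+o(1)),\qquad \sum_k\pi_{kj}=o(L),\\
\sum_k\ep(Y_{kj}^2I\{k\notin O_j\}\mid F_k)=n(1+o(1)).
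\end{gathered}
\end{equation}
If $\eps_n\to0$ slowly enough, then $\pr(|O_j|>\eps_nL)\le\{e\tau/(\delta^2\eps_n)\}^{\eps_nL}$ is negligible. By Markov's inequality we may assume that $\pr^F(|O_j|>\eps_nL)$ is negligible on $\mathcal E$ as well. Bernstein's inequality also gives $\ep\max_jz_j^2=O(1)$, and it gives $\max_j|z_j|=o_\pr(1)$ when $\max_jr_j\to0$. Finally, set
\[
I_j(y)=\frac{(y-u_j)_+^2}{2s_j},\qquad \kappa_j(y)=\frac{(y-u_j)_+}{s_jy}.
\]

The first lemma concerns a single column.

\begin{lemma}\label{le1}
Let $\eps_n\to0$. Let $\pr'$ denote probability given $F_1,\ldots,F_n$, $O_j$ and $(X_{kj})_{k\in O_j}$. The following hold uniformly on $\mathcal E\cap\{|O_j|\le\eps_nL\}$, in $j\in J$, and in $t=y\sqrt L$ with $y\in[c_1,3]$.
\begin{itemize}
\item[(a).] If $Q_j\ge\eps$ for a fixed $\eps\in[0,1]$, then $\pr'(W_j\ge t)\le\exp\{-LI_j(y\sqrt{1+\eps})+o(L)\}$.
\item[(b).] If $Q_j\le\eps_n$, then $\pr'(W_j\ge t)=\exp\{-LI_j(y)+o(L)\}$. This probability tends to one if $u_j-y$ is bounded below by a positive constant. Moreover, uniformly for bounded $x$,
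\begin{equation}\label{ratio}
\frac{\pr'(W_j\ge t+x/t)}{\pr'(W_j\ge t)}=e^{-\kappa_j(y)x}+o(1).
\end{equation}
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Under $\pr'$, the entries $\xi_k=X_{kj}$, $k\notin O_j$, are independent and bounded by $2M$. Conditioning on $k\notin O_j$ changes the first two truncated moments of $Y_{kj}$ by at most $\pi_{kj}M$ and $\pi_{kj}M^2$. So (\ref{good}) gives
\[
\sum\ep'\xi_k=\sqrt{nL}(u_j+o(1)),\quad \sum\ep'\xi_k^2=n(1+o(1)),\quad \sum\Var'\xi_k=n(s_j+o(1)).
\]
Let $Z=\sum(\xi_k-\ep'\xi_k)/\sqrt{nL}$. Since $M\sqrt{L/n}\to0$, for bounded $\lambda$ and $x$ we have
\begin{equation}\label{ld}
\ep'e^{\lambda LZ}=e^{L\lambda^2s_j/2+o(L)},\qquad \pr'(Z\ge x)=e^{-Lx_+^2/(2s_j)+o(L)} .
\end{equation}
The second relation follows from the first by the G\"artner--Ellis theorem.

Put $\Gamma=\frac12\sum\{(\xi_k-\ep'\xi_k)^2+\Var'\xi_k\}$. By Bernstein's inequality, outside an event $\mathcal B$ of negligible probability, $\sum\xi_k^2=n(1+o(1))$ and $\Gamma=n(s_j+o(1))$. By Cauchy--Schwarz, $|\sum_{k\in O_j}X_{kj}|\le(\eps_nnLQ_j)^{1/2}$. Hence, outside $\mathcal B$,
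\[
\frac{W_j}{\sqrt L}=\frac{u_j+Z+o(1)}{\sqrt{1+Q_j+o(1)}}+o(1).
\]
Together with (\ref{ld}), this proves everything except (\ref{ratio}).

For (\ref{ratio}), pass to a subsequence along which $y$ converges, $s_j\to s_0$ and $y-u_j\to g$. If $g<0$, both probabilities tend to one. Suppose $g\ge0$, and define
\[
U=\sqrt{L/n}\,\Big\{\sum_{k=1}^nX_{kj}-t\Big(\frac n2\vee\sum_{k=1}^nX_{kj}^2\Big)^{1/2}\Big\}.
\]
Outside $\mathcal B$,
\begin{equation}\label{U}
U=(1+o(1))\sqrt L\,(W_j-t)\qquad\mbox{and}\qquad U=L(Z-g+o(1)).
\end{equation}
Let $U^k$ be obtained from $U$ by replacing $\xi_k$ with an independent copy $\xi_k'$. Differentiation in $\xi_k$ shows that, with no exceptional event,
\[
U-U^k=(1+O(\delta))\sqrt{L/n}\,(\xi_k-\xi_k')=O(\delta).
\]

Fix $A>g/s_0$. Put $\Lambda(x)=(1+e^{-Ax})^{-1}$ and $H(v)=\ep'\Lambda(U-v)$, where $v$ ranges over a bounded set. Exchangeability of $(\xi_k,\xi_k')$ and the bound $|\Lambda''|\le A\Lambda'$ give
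\begin{align}
\ep'Z\Lambda(U-v)&=\frac1{2\sqrt{nL}}\sum_k\ep'(\xi_k-\xi_k')\{\Lambda(U-v)-\Lambda(U^k-v)\}\nonumber\\
&=(1+o(1))\,\ep'\frac\Gamma n\Lambda'(U-v).\label{stein}
\end{align}
By (\ref{ld}) and (\ref{U}), $H(v)\ge\exp\{-Lg^2/(2s_0)-o(L)\}$. The variables $Z$ and $\Gamma/n$ have bounded second moments, so $\mathcal B$ contributes $o(H(v))$ to both sides of (\ref{stein}). The right side is therefore $-s_0H'(v)+o(H(v))$.

On the left side, fix $\eps>0$. The event $\{Z>g+\eps\}$ contributes $o(H(v))$ by Chernoff's bound. On $\{Z<g-\eps\}\setminus\mathcal B$, the bound $\Lambda(x)\le e^{Ax}$ gives
\[
|Z-g|\,\Lambda(U-v)\le\exp\{-(A-g/s_0)\eps L/2+o(L)\}\,e^{(g/s_0)L(Z-g)} .
\]
By (\ref{ld}), this also has expectation $o(H(v))$. So the left side of (\ref{stein}) is $(g+o(1))H(v)$. It follows that $(\log H)'(v)\to-g/s_0$, uniformly for bounded $v$.

It remains to remove the smoothing. Put $h=A^{-1/2}$. For $x<0$ we have $\Lambda(x-h)\le2e^{-Ah}\Lambda(x)$, so
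\[
H(v+h)-2e^{-Ah}H(v)\le\pr'(U\ge v)\le H(v-h)/\Lambda(h).
\]
Letting $n\to\infty$ and then $A\to\infty$ gives $\pr'(U\ge v)/\pr'(U\ge0)\to e^{-gv/s_0}$, uniformly for bounded $v$. By (\ref{U}), this is (\ref{ratio}).\qed

\medskip
The second lemma concerns the vector $(z_j)$, and needs no assumption on the dependence among its coordinates. Take a nonempty deterministic set $J'\subset J$ and deterministic functions $h_j$ whose derivatives are uniformly bounded and uniformly Lipschitz. Write
\[
\cZ=\sum_{j\in J'}e^{Lh_j(z_j)},\qquad \langle f_j\rangle=\cZ^{-1}\sum_{j\in J'}f_je^{Lh_j(z_j)} .
\]
In applications we specify $h_j$ on $[-2,2]$ and continue it linearly. The continuation has no effect on $\mathcal E$.

\begin{lemma}\label{le2}
\begin{itemize}
\item[(a).] $\Var(\log\cZ)=O(L)$.
\item[(b).] $\ep\big\langle h_j'(z_j)\{r_jh_j'(z_j)-z_j\}\big\rangle\ge-o(1)$.
\item[(c).] $\ep\big\langle\pr^F(Q_j>\eps)\big\rangle\le5\tau/\eps$ for all $\eps>0$ and large $n$.
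\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Replace $F_k$ by an independent copy. This changes $a_{kj}$ to $a_{kj}'$ and $\cZ$ to $\cZ^k=\cZ\langle e^{\Delta_{kj}}\rangle$, where
\[
\Delta_{kj}=\sqrt{L/n}\,h_j'(z_j)(a_{kj}'-a_{kj})+O\big((a_{kj}'-a_{kj})^2/n\big)=O(\delta).
\]
Let $G_j=n^{-1}\sum_k\ep^F(a_{kj}'-a_{kj})^2$. Integrating Bernstein's inequality gives $\ep\max_j|G_j-2r_j|\to0$. Furthermore,
\[
\sum_k\ep^F\Delta_{kj}=-Lz_jh_j'(z_j)+O(G_j),\qquad
\sum_k\ep^F\Delta_{kj}^2=LG_j\{h_j'(z_j)^2+o(1)\}.
\]

Jensen's inequality gives $(\log\cZ-\log\cZ^k)_+^2\le\langle\Delta_{kj}^2\rangle$. So (a) follows from the Efron--Stein inequality.

Since $\cZ^k$ and $\cZ$ have the same law and $\log x\le x-1$,
\[
0=\sum_k\ep\log\langle e^{\Delta_{kj}}\rangle\le\sum_k\ep\big\langle\Delta_{kj}+(\tfrac12+o(1))\Delta_{kj}^2\big\rangle .
\]
Dividing by $L$ gives (b).

For (c), write $\ep^FQ_j=n^{-1}\sum_k\phi_j(F_k)$, where $\phi_j\ge0$ and $\ep\phi_j(F_k)\le4\tau$. Replacing $F_k$ changes each weight in $\langle\cdot\rangle$ by a factor $1+O(\delta)$, and the new weights are independent of $F_k$. Hence $\ep\langle\phi_j(F_k)\rangle\le5\tau$, and (c) follows from Markov's inequality.\qed

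\subsection{Proof of Theorem \ref{th-law}}

We work on $\mathcal E$. Let $\mathcal A_j=\{Q_j\le\eps_n,\ |O_j|\le\eps_nL\}$, where $\eps_n\ge\sqrt\tau$ tends to zero slowly. Put
\[
N(y)=\sum_{j\in J}\pr^F(W_j\ge y\sqrt L),\qquad
P_j(y)=\pr^F(W_j\ge y\sqrt L,\ \mathcal A_j),\qquad
\cZ(y)=\sum_{j\in J}e^{-LI_j(y)} .
\]
Sums over empty index sets can be ignored below.

\medskip
\noindent\emph{Step 1. Logarithmic size.} Lemma \ref{le1}(a) with $\eps=0$ gives $N(y)\le\cZ(y)e^{o(L)}$. Apply Lemma \ref{le2}(c) with $h_j(z)=-(y-\vartheta_j-z)_+^2/(2s_j)$. Together with Lemma \ref{le1}(b), it gives the reverse bound with probability tending to one, for each fixed $y$. The function $N$ is monotone and $L^{-1}\log\cZ(y)$ is Lipschitz. Using a finite grid, we obtain
\begin{equation}\label{size}
N(y)=\cZ(y)e^{o_\pr(L)}\quad\mbox{uniformly in }y\in[c_1,3].
\end{equation}

\medskip
\noindent\emph{Step 2. Columns with inflated sums of squares can be discarded.} Fix $\eps\in(0,1]$. Choose $\eps'>0$ such that $y\sqrt{1+\eps}\ge y+4\eps'$ for all $y\ge c_1$.

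If $u_j\le y+3\eps'$, then $I_j(y\sqrt{1+\eps})\ge I_j(y)+\eps'^2/2$. By Lemma \ref{le1}(a) and (\ref{size}), the sum of $\pr^F(W_j\ge y\sqrt L,\ Q_j>\eps)$ over these $j$ is $o_\pr(N(y))$.

For the remaining $j$, take a multiple $y'$ of $\eps'$ in $[y+2\eps',y+3\eps']$. Only finitely many values of $y'$ occur. Let $\cZ'$ be the sum $\cZ$ formed with
\[
h_j(z)=-2\eps'^{-2}(y'-\vartheta_j-z)_+^2 .
\]
Its terms are at most one. They equal one when $u_j\ge y'$, and are at most $m^{-2}$ when $u_j\le y'-\eps'$. Lemma \ref{le2}(c) therefore gives
\[
\sum_{u_j\ge y'}\pr^F(Q_j>\eps)=o_\pr(\cZ'),\qquad
(1-o_\pr(1))\cZ'\le\sum_{u_j\ge y+\eps'}\pr^F(\mathcal A_j)+\frac2m .
\]
By Lemma \ref{le1}(b), the last sum is at most $(1+o(1))N(y)$. So the remaining $j$ contribute $o_\pr(N(y)+1)$.

This holds for each fixed $\eps$. Hence, if $\eps_n\to0$ slowly enough,
\begin{equation}\label{reg}
N(y)-\sum_jP_j(y)=o_\pr(N(y)+1)\quad\mbox{uniformly in }y .
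\end{equation}

\medskip
\noindent\emph{Step 3. Null exponents are at least one.} Let $J_0\subset J$ index the null columns. We claim that, for each fixed $\eps\in(0,1)$,
\begin{equation}\label{steep}
\sum_{j\in J_0:\ \kappa_j(y)<1-\eps}P_j(y)=o_\pr(N(y))\quad\mbox{uniformly in }y .
\end{equation}
Every index in this sum satisfies $z_j\ge r_jy+3\eps'$, where now $\eps'=\eps sc_1/3$. Fix $y$, and put $\lambda=\eps'/8$ and
\[
\psi_j(z)=\lambda(z-r_jy-\eps')_+^2,\qquad h_j(z)=-\frac{(y-z)_+^2}{2s_j}+\psi_j(z).
\]
Let $\cZ_1$ be the corresponding sum over $J_0$, and let $\cZ_0$ be the same sum without $\psi_j$. For $r_jy+\eps'\le z\le2$, we have $r_j(y-z)_+/s_j-z\le-\eps'$ and $\psi_j'(z)\le4\lambda$. Hence, for such $z$,
\begin{equation}\label{gen}
h_j'(z)\{r_jh_j'(z)-z\}\le-\eps'\psi_j'(z)/2 .
\end{equation}

Suppose that $\ep\log(\cZ_1/\cZ_0)\ge dL$ along a subsequence, for some $d>0$. By Lemma \ref{le2}(a), $\cZ_1\ge e^{dL/2}\cZ_0$ with probability tending to one. The indices with $\psi_j(z_j)\le d/4$ then carry at most a fraction $e^{-dL/4}$ of $\cZ_1$. For all other indices, the right side of (\ref{gen}) is at most a fixed negative constant. The average in Lemma \ref{le2}(b) is uniformly integrable, because $\ep\max_jz_j^2=O(1)$. Its expectation is thus bounded above by a negative constant, which contradicts that lemma.

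Therefore $\cZ_1=\cZ_0e^{o_\pr(L)}$, and so
\[
\sum_{j\in J_0:\ z_j\ge r_jy+2\eps'}e^{-LI_j(y)}\le e^{-\lambda\eps'^2L+o_\pr(L)}\cZ(y).
\]
The functions $I_j$ are uniformly Lipschitz. Applying this bound on a sufficiently fine finite grid of $y$, and using (\ref{size}), proves (\ref{steep}).

\medskip
\noindent\emph{Step 4. Signal exponents.} Let $\bar N(p)=\ep^FR(p)$, and put $y=t(p)/\sqrt L$ and $v=y^2/(2s)$. Since $\ep z_j^2\le1/L$, with probability tending to one at least half of the columns that are not large have $|z_j|\le L^{-1/4}$. For such a column, the sign with $\vartheta_j\ge0$ has $I_j(y)\le v+o(1)$. Counting the large columns as well, (\ref{size}) gives
\begin{equation}\label{lower}
\bar N(p)\ge m^{1-v-o_\pr(1)} .
\end{equation}

Assume now the conditions of part (ii), and put $\eta'=s^2\kappa_1^2\in(\eta,1)$. If $\kappa_j(y)>\kappa_1$, then $I_j(y)=s_jy^2\kappa_j(y)^2/2\ge\eta'v$. Also
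\[
\eta-\eta'v\le\eta-\eta'+(1-v)_+ .
\]
By Lemma \ref{le1} and (\ref{lower}), uniformly in $p$,
\begin{equation}\label{shallow}
\sum_{j\notin J_0:\ \kappa_j(y)>\kappa_1}P_j(y)\le m^{\eta-\eta'v+o(1)}\le m^{\eta-\eta'+o_\pr(1)}(\bar N(p)+1).
\end{equation}

\medskip
\noindent\emph{Step 5. From conditional means to counts.} We claim that
\begin{equation}\label{conc}
\sup_p\frac{|R(p)-\bar N(p)|}{\bar N(p)+b_m}=o_\pr(1),
\end{equation}
and that the same holds with $V$ and $\ep^FV$ in place of $R$ and $\bar N$.

By (C$_r$), the number of $p$-values in any interval has conditional variance at most $d_m+1$ times its conditional mean. Fix $\eps\in(0,1)$. For $l\ge0$, put $\ell_l=\eps b_m(1+\eps)^l$ and $x_l=\inf\{p:\bar N(p)\ge\ell_l\}$, with $\inf\emptyset=\infty$. Apply Chebyshev's inequality to the intervals $[0,x_l]$ and $[0,x_l)$. Outside an event of conditional probability $O((d_m+1)/(\eps^4b_m))=o(1)$, each of these counts differs from its mean by at most $\eps$ times the sum of that mean and $\ell_l$. Monotonicity between the points $x_l$ then bounds the supremum in (\ref{conc}) by a constant times $\eps$. The proof for $V$ is identical.

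\medskip
We now assemble the steps. By (\ref{tp}) and (\ref{ratio}), replacing $p$ by $px$ multiplies $P_j(y)$ by $x^{\kappa_j(y)}+o(1)$, and the exponents $\kappa_j(y)$ are uniformly bounded. Place mass $P_j(y)/R(p)$ at $\kappa_j(y)$. Assign it to $\nu_p^0$ if $j\in J_0$ and to $\nu_p^1$ otherwise. For each large column, add mass $1/R(p)$ at zero to $\nu_p^1$.

When $R(p)\ge b_m$, (\ref{conc}) gives $\bar N(p)+b_m=O_\pr(R(p))$ uniformly. Thus (\ref{reg}) and (\ref{conc}) yield (\ref{law}). By (\ref{steep}), the mass of $\nu_p^0$ below one can be moved to one at a cost of $o_\pr(1)$. If $\max_jr_j\to0$, then $\kappa_j(y)\to1$ in probability uniformly over $J_0$, which gives (i). Part (ii) follows from (\ref{shallow}).\qed

\subsection{Proof of Theorems \ref{th-ind} and \ref{th-dep}}

Theorem \ref{th-ind} is the case $r=d_m=0$ of Theorem \ref{th-dep}.

Fix $0<c<s(1-\gamma)$. By (\ref{lower}) and (\ref{conc}), $R(m^{-c})>m^\gamma$ with probability tending to one. Lemma \ref{le1} involves only one column, so it also applies with $F$ constant. It gives $\pr(p_i\le m^{-3/2})\le m^{-3/2+o(1)}$ for each null $i$. Hence $V(m^{-3/2})=0$ with probability tending to one. We work on these two events.

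By Theorem \ref{th-law}, uniformly in its range of $p$,
\[
\frac{\hat V_l(p)}{R(p)}=\int w_l\,d(\nu_p^0+\nu_p^1)+o_\pr(1),\qquad l=1,2,
\]
where
\[
w_1(\kappa)=D^{\kappa-1},\qquad w_2(\kappa)=\Big(\frac{1-D^{-\kappa}}{1-D^{-1}}\Big)^q .
\]
Both weights are nonnegative on $[0,\infty)$ and at least one on $[1,\infty)$. Therefore $V(p)\le\hat V_l(p)+o_\pr(R(p))$. Any $p$ that is feasible in (\ref{rule}) is below $m^{-c}$, and if it is below $m^{-2}$ then $V(p)=0$. So $\FDP(p)\le\alpha+o_\pr(1)$ uniformly over feasible $p$. This proves (i).

For (ii), choose $\kappa_1<1$ as in Theorem \ref{th-law}(ii). If $\max_ir_i\to0$, this is possible because $r$ may be taken arbitrarily small. As $D\to\infty$, both weights tend to zero uniformly on $[0,\kappa_1]$. For $w_2$ this follows from
\[
w_2(\kappa)\le(1-1/D)^{-q}\exp(-qD^{-\kappa_1}).
\]
Also $w_2\to1$ uniformly on $[1,\infty)$, and $w_1(1)=1$. In both cases of (ii), we conclude that
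\begin{equation}\label{est}
|\hat V_l(p)-V(p)|\le(e_D+o_\pr(1))R(p),\qquad\mbox{where } e_D\to0\mbox{ as }D\to\infty .
\end{equation}

Fix $x<1$ with $x^K>1/2$. By (\ref{law}), passing from $p$ to $xp$ multiplies $V$ by at most $x$ and $R-V$ by at least $x^{\kappa_1}$, up to errors $o_\pr(R(p))$. So there is a constant $c_x>0$ such that, uniformly in the range of Theorem \ref{th-law},
\begin{equation}\label{trans}
\FDP(p)\le\alpha+o_\pr(1)\quad\Longrightarrow\quad\FDP(xp)\le\alpha-c_x+o_\pr(1).
\end{equation}

Suppose that $R^*\ge2b_m$, and let $p^*=\sup\{p:V(p)\le\alpha R(p)\}$. Since $R^*\le m_1/(1-\alpha)\le m^\gamma$ for large $n$, we have $m^{-3/2}\le p^*\le m^{-c}$. Moreover $R^*=R(p^*-)$ and $\FDP(p^*-)\le\alpha<\FDP(p^*)$. By (\ref{law}), the jump of $R$ at $p^*$ is $o_\pr(R(p^*))$. Hence $R(p^*)/R^*=1+o_\pr(1)$ and $\FDP(p^*)=\alpha+o_\pr(1)$.

Take $D$ so large that $e_D<c_x$. By (\ref{est}) and (\ref{trans}), $xp^*$ is feasible with probability tending to one. Conversely, if $p>p^*$ is feasible, then (\ref{trans}) gives $\FDP(xp)<\alpha$, so $xp\le p^*$. The selected list thus lies between the lists at thresholds $xp^*$ and $p^*/x$. Applying (\ref{law}) at $p^*$ and letting $x\uparrow1$ proves (\ref{exact}).\qed

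\subsection{Proof of Theorem \ref{th-low}}

Recall that $s=1-r$. Choose $\eps>0$ such that
\[
s^2+3\eps<\eta,\qquad s+2\eps<1,\qquad 4\eps<rs .
\]
Form $K=\lfloor m^{rs}\rfloor$ blocks of size $h=\lfloor m^{s^2+2\eps}\rfloor$, numbered $1,\ldots,K$. They use $Kh\le m^{s+2\eps}=o(m)$ coordinates. Put the remaining coordinates in block $0$. For $i$ in block $l$, let
\[
X_i=\mu_i+\sqrt r\,F^{(l)}+\sqrt s\,\xi_i ,
\]
where all the $F^{(l)}$ and $\xi_i$ are independent standard normal variables.

Put $K_1=m^\eps$. Define $a$ and $a_1$ by $\bar\Phi(a)=1/K$ and $\bar\Phi(a_1)=1/K_1$, and let $\Delta=a-a_1$. Then $a_1/a\to\rho:=\sqrt{\eps/(rs)}\in(0,1/2)$.

Under $\pr_0$, all means are zero. Under $\pr_1$, each block $l\ge1$ is independently \emph{active} with probability $K_1/K$. The coordinates of active blocks have mean $\Delta\sqrt{r/n}$, and all other means are zero. Then $\pr_1(m_1\le m^\eta)\to1$. Let
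\[
U_l=n^{-1/2}\sum_kF_k^{(l)}+\Delta I\{l\mbox{ is active}\},\qquad 1\le l\le K .
\]
The conditional law of the sample given $(U_l)$ is the same under $\pr_0$ and $\pr_1$.

Let $\mathcal L$ be the likelihood ratio of $(U_l)$. By independence and Mills' ratio,
\begin{align*}
\log\ep_0\big[\mathcal L^2I\{\max_lU_l\le a+1/a\}\big]
&\le\frac{K_1^2}Ke^{\Delta^2}\,\bar\Phi(a-2a_1-1/a)\\
&\le\frac{CK_1^2}{Ka}\,e^{a^2/2-a_1^2}=O(1).
\end{align*}
A valid procedure makes a rejection with $\pr_0$-probability $o(1)$. By Cauchy--Schwarz,
\begin{equation}\label{contig}
\pr_1\big(\mbox{some rejection},\ \max_lU_l\le a+1/a\big)\to0 .
\end{equation}

For a large constant $B$, let $\mathcal D$ be the event that the largest $U_l$ over active blocks lies in $[a,a+1/a]$, and that $|U_l|\le a-B/a$ for every inactive block $l\ge1$. Poisson approximation gives
\[
\pr_1(\mathcal D)\to\{\exp(-e^{-\rho})-e^{-1}\}\exp(-2e^B)>0 .
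\]
We show that, given $\mathcal D$, the oracle list is long with probability at least $1/2$.

Put $y_0=\{2(s^2+\eps)L\}^{1/2}$, $t=\sqrt r\,a+\sqrt s\,y_0$ and $w=h\bar\Phi(y_0)=m^{\eps+o(1)}$. We have $\max_i|\hat s_i-1|=O_\pr(\sqrt{L/n})=o_\pr(1/L)$. So, with probability tending to one, the set $\{i:|T_i|\ge t\}$ lies between the two sets $\{i:\sqrt n|\bar X_i|\ge t\pm1/t\}$. There are three contributions to consider.

\begin{itemize}
\item Given $\mathcal D$, the highest active block contributes at least $c'w$ true discoveries with probability tending to one. The constant $c'>0$ does not depend on $B$.

\item Block $0$ contributes nothing with probability tending to one. Indeed, its largest value of $\sqrt n|\bar X_i|$ is at most $\sqrt{2sL}+O_\pr(1)$, whereas $t/\sqrt{2sL}\to r+\sqrt{s^2+\eps}>1$.

\item For the other inactive blocks, put $\lambda=y_0\sqrt{r/s}$. Then $\lambda/a\to1+g$, where $g=\sqrt{1+\eps/s^2}-1>0$. Use $\bar\Phi(y_0+x)\le\bar\Phi(y_0)e^{-y_0x}$ for $x\ge0$, and $\varphi(u)\le\varphi(a)e^{-a(u-a)}$ for the normal density $\varphi$. Given $\mathcal D$, the expected number of their coordinates with $\sqrt n|\bar X_i|\ge t-1/t$ is at most
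\[
CwK\int_{-\infty}^{a-B/a}e^{\lambda(u-a)}\varphi(u)\,du\le C'we^{-gB/2}.
\]
\end{itemize}

Choose $B$ so that $C'e^{-gB/2}\le\alpha c'/4$. By Markov's inequality, given $\mathcal D$ and for large $n$, with probability at least $1/2$ the list at threshold $t$ has FDP at most $\alpha$ and length at least $c'w\ge m^{\eps/2}$. With (\ref{contig}), this gives
\[
\liminf\pr_1\big(\mbox{no rejection},\ R^*\ge m^{\eps/2},\ m_1\le m^\eta\big)>0 .
\]
For each $n$, some fixed set of active blocks with $m_1\le m^\eta$ attains at least this probability.\qed

\subsection{Proof of Proposition \ref{prop}}

(i). Let the $Y_i$ be Rademacher variables, and let every nonzero mean equal $n$. For a null column, $|T_i|$ is an increasing function of $|S_i|$, where $S_i=\sum_kX_{ki}$. It is less than $n$ unless $|S_i|=n$. Since $m2^{1-n}\to0$, with probability tending to one all signals rank above all nulls, and so $R^*\ge m_1$.

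Choose $x\in(0,1)$ such that
\[
\tfrac12\{(1+x)\log(1+x)+(1-x)\log(1-x)\}=(1-\eta/2)c_0 ,
\]
and let $l\sim xn$ be an attainable value of $|S_i|$. For a null column,
\[
v:=m\pr(|S_i|\ge l)=m^{\eta/2+o(1)},\qquad
\frac{\pr(|S_i|\ge l+2)}{\pr(|S_i|\ge l)}\to g:=\frac{1-x}{1+x}<1 .
\]
Take $m_1=\lfloor\sqrt g\,v(1-\alpha)/\alpha\rfloor$. By Chebyshev's inequality, every threshold has either $V\ge(1-o_\pr(1))v$ or $V\le(g+o_\pr(1))v$. Whenever $V>0$, all signals are rejected. Thus, up to $o_\pr(1)$, the ratio $V/m_1$ stays outside the interval from $g^{1/2}\alpha/(1-\alpha)$ to $g^{-1/2}\alpha/(1-\alpha)$. This proves (i).

\medskip
(ii). Put $a=n^{1/\beta-1/2}$, so that $a\to0$ and $at\to\infty$. Let $P_0=N(0,1)$ and $P_a=N(a/\sqrt n,1)$. Let $P_1$ be the mixture of $P_a$, with weight $1-1/n$, and a point mass at $-(n-1)a/\sqrt n$, with weight $1/n$. Then $P_1$ has mean zero and a bounded standardized $\beta$th moment. Also $P_1^n\ge P_a^n/4$ as measures.

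The likelihood ratio of $P_a^n$ to $P_0^n$ is at least $e^{at/2-a^2/2}$ on $\{T_1\ge t,\ \hat s_1\ge1/2\}$. Moreover, $P_0^n(\hat s_1<1/2)\le e^{-cn}=o(P_0^n(T_1\ge t))$. Therefore
\[
P_1^n(|T_1|\ge t)/P_0^n(|T_1|\ge t)\to\infty .
\]
On the other hand, the total variation distance between $P_a^n$ and $P_0^n$ tends to zero. An estimator that is ratio-consistent under $P_0$ is therefore at most $2P_0^n(|T_1|\ge t)$ with $P_1^n$-probability at least $1/4-o(1)$. So it is not ratio-consistent under $P_1$.\qed

\end{document}
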